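\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\be{\mathbf e}
\def\R{\mathbb R}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp flocking criteria]{Sharp flocking criteria for self-organized dynamics\\ with relative influence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 35Q83, 35B40}
\keywords{Self-organized dynamics, flocking, Motsch-Tadmor model, unbounded support, kinetic formulation, hydrodynamic formulation.}

\begin{document}

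\begin{abstract}
We study the Motsch-Tadmor model of alignment, for which flocking has been known when the initial crowd is bounded or has finite second moments. We replace these assumptions by a condition that is necessary and sufficient. For a doubling influence function $\phi$ with a non-integrable tail, a crowd with initial density $\rho_0$ flocks for all bounded initial velocities \emph{if and only if} $\phi*\rho_0\le M\phi$ for some constant $M$. If the condition holds, alignment is exponentially fast and uniform over the crowd. If it fails, there are arbitrarily small smooth velocity fields whose diameter never decreases. The condition admits densities with no finite moment of positive order.

For bounded crowds we find the exact flocking threshold in terms of the initial diameters, $d_V(0)<\alpha\int_{d_X(0)}^\infty 2\phi/(1+\phi)\,dr$. The results apply to the particle, kinetic and hydrodynamic descriptions, and the sufficient condition extends to unbounded velocities.
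\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alignment models explain how a crowd of agents, each steering towards the velocities of the others, can end up moving as one body. In the model of Cucker and Smale (C-S) \cite{CS}, the steering is weighted by a decreasing function of distance. Motsch and Tadmor (M-T) \cite{MT11} proposed to divide these weights by the total influence that an agent receives. Positions $\bx_i\in\R^d$ and velocities $\bv_i\in\R^d$ then obey
\begin{equation}\label{eq:MT}
\frac{d\bx_i}{dt}=\bv_i,\qquad
\frac{d\bv_i}{dt}=\alpha\sum_{j=1}^N a_{ij}(\bv_j-\bv_i),\qquad
a_{ij}=\frac{\phi(|\bx_i-\bx_j|)}{\sum_k\phi(|\bx_i-\bx_k|)}.
\end{equation}
Here $\alpha>0$, and the influence function $\phi$ is continuous, positive and non-increasing, with $\phi(0)=1$. The standard example is $\phi(r)=(1+r)^{-s}$. Since $a_{ij}\ne a_{ji}$, momentum is not conserved, and the analysis relies on the diameters
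\[
d_X(t)=\sup_{i,j}|\bx_i(t)-\bx_j(t)|,\qquad d_V(t)=\sup_{i,j}|\bv_i(t)-\bv_j(t)|.
\]
We shall also consider infinite crowds, for which $d_X(0)$ may be infinite. Cohesion is then measured by the change in relative positions,
\[
\Delta(t)=\sup_{i,j}\big|\big(\bx_i(t)-\bx_j(t)\big)-\big(\bx_i(0)-\bx_j(0)\big)\big|.
\]

\begin{definition}\label{def:flock}
A solution converges to a flock if $\sup_{t\ge0}\Delta(t)<\infty$ and $d_V(t)\to0$ as $t\to\infty$.
\end{definition}

When $d_X(0)<\infty$, this is the notion used in \cite{MT11}. Theorem 4.1 of that paper gives flocking under a condition of the form
\begin{equation}\label{eq:threshold}
d_V(0)<\alpha\int_{d_X(0)}^\infty\psi(r)\,dr,
\end{equation}
with $\psi=\phi^2$. This was improved to $\psi=\phi$ in \cite{MT14,TT}; see also \cite[Proposition 2.1]{HW}. Hence every \emph{bounded} crowd flocks if
\begin{equation}\label{eq:fat}
\int^\infty\phi(r)\,dr=\infty.
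\end{equation}
Unbounded crowds were treated recently by Ha and Wang \cite{HW}. They prove exponential flocking for data with finite second moments, for a class of influence functions which satisfy $\phi(r)\gtrsim(1+r)^{-1}$ and the doubling property
\begin{equation}\label{eq:doubling}
\phi(2r)\ge\kappa\,\phi(r)\quad\text{for all }r\ge0,\qquad 0<\kappa\le1.
\end{equation}

These results leave two questions: how spread out may the crowd be, and how large may $d_V(0)$ be? We give an exact answer to each.

Our main result, theorem \ref{thm:main}, concerns the first. Assume \eqref{eq:fat} and \eqref{eq:doubling}, and let $\rho_0$ be any probability measure on $\R^d$. Then all initial data with density $\rho_0$ and bounded velocities converge to a flock if and only if, for some $M\ge1$,
\begin{equation}\label{eq:dom}
\phi*\rho_0(\by):=\int\phi(|\by-\bx|)\,d\rho_0(\bx)\le M\,\phi(|\by|)\qquad\text{for all }\by\in\R^d.
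\end{equation}
In words, a distant observer must not feel the crowd much more strongly than it would feel a unit mass at the origin. This is not a moment condition. For $\phi(r)=(1+r)^{-s}$ with $s<d$, it holds for \emph{every} radially non-increasing density, however slowly it decays. It also holds for every density with a finite moment of order $s$, while no moment of lower order guarantees it. For finite systems, \eqref{eq:dom} characterizes the configurations which align uniformly in $N$ (theorem \ref{thm:uniformN}).

The second question is answered in theorem \ref{thm:threshold}: the best function in \eqref{eq:threshold} is
\begin{equation}\label{eq:psi}
\psi=\frac{2\phi}{1+\phi}.
\end{equation}
Whenever \eqref{eq:threshold} fails for this $\psi$, some configuration with the given diameters does not flock.

The tools are collected in section \ref{sec:tools}. Our sufficient conditions use Dobrushin's coefficient \cite{Dob}, as in \cite{MT14}, together with the functional of Ha and Liu \cite{HL}. The function \eqref{eq:psi} comes from the contraction ratio of Birkhoff and Hopf \cite{Bir,Hop}. Lemma \ref{lem:dom} refines the common-mass estimate of \cite{HW}, with \eqref{eq:dom} in place of moments. The necessity of \eqref{eq:dom} needs a different idea. Remote satellites were built by Markou \cite{Mar} to slow down the C-S dynamics. Here the density is prescribed, so the obstruction must be found inside it, and we do this with a chain of nested balls adapted to $\rho_0$. Bounded and unbounded crowds are treated in sections \ref{sec:bounded} and \ref{sec:unbounded}. In section \ref{sec:meso} we allow unbounded velocities, and recover the flocking results of \cite{HW} as a special case.

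\section{The model and its diameters}\label{sec:model}

\subsection{Drawbacks of the spatial diameter}\label{sec:draw}
Take $\phi(r)=(1+r)^{-s}$ and place the agents at distances
\begin{equation}\label{eq:stragglers}
|\bx_i(0)|=(N/i)^{1/s},\qquad i=1,\dots,N.
\end{equation}
Half of them lie within distance $2^{1/s}$ of the origin, but $d_X(0)$ is of order $N^{1/s}$. Estimates based on $d_X$ give an alignment rate of at most $O(1/N)$. For $s>1$ they also require $d_V(0)\to0$ as $N\to\infty$. Yet the normalization in \eqref{eq:MT} lets even the farthest agent feel the bulk at a rate of order one. What can slow an agent down is a \emph{neighboring group} which outweighs the bulk. Condition \eqref{eq:dom} excludes such groups.

\subsection{A Lagrangian description}
Let $f_0$ be a probability measure on $\R^d\times\R^d$ with spatial marginal $\rho_0$. We label agents by their initial state, $z=(\bx,\bv)\in\Omega:=\Supp(f_0)$. A prime denotes evaluation at a second label $z'$. The dynamics reads
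\begin{subequations}\label{eqs:lag}
\begin{equation}\label{eq:lag}
\dot X=V,\qquad \dot V=\alpha(A_tV-V),\qquad (X,V)(0,z)=z,
\end{equation}
where $A_t$ is the averaging operator
\begin{equation}\label{eq:A}
A_tg(z)=\int a_t(z,z')g(z')\,df_0(z'),\qquad
a_t(z,z')=\frac{\phi(|X-X'|)}{\int\phi(|X-X(t,z'')|)\,df_0(z'')}.
\end{equation}
\end{subequations}
If $f_0$ is an empirical measure, this is \eqref{eq:MT}. In general, the suprema in $d_X$, $d_V$ and $\Delta$ run over pairs of labels. We write $\osc g=\sup_{z,z'}|g(z)-g(z')|$, so that $d_V=\osc V$.

Until section \ref{sec:meso}, the initial velocities are bounded. A solution is then a pair $(X,V)$, Borel in $z$ and $C^1$ in $t$, with $V$ bounded on each $[0,T]\times\Omega$. It satisfies
\begin{equation}\label{eq:duhamel}
V(t)=e^{-\alpha t}\bv+\alpha\int_0^te^{-\alpha(t-t')}A_{t'}V(t')\,dt',
\end{equation}
and Gronwall's inequality gives $\sup|V(t)|\le\sup|\bv|$. Setting
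\begin{equation}\label{eq:L}
L(t):=\int_0^td_V(t')\,dt',\qquad\text{we have}\qquad \Delta(t)\le L(t),\quad d_X(t)\le d_X(0)+L(t).
\end{equation}

Our estimates apply to every solution. To guarantee that there is exactly one, we assume that $\log\phi$ is Lipschitz, with constant $\ell$; for compactly supported $f_0$, locally Lipschitz is enough. Indeed, moving each agent by at most $h$ multiplies $a_t$ by a factor between $e^{-4\ell h}$ and $e^{4\ell h}$. Thus \eqref{eqs:lag} is a locally Lipschitz equation for $(X-\bx,V)$ in the space of bounded Borel functions, and the bound on $V$ makes its solution global.

\section{Tools to study flocking}\label{sec:tools}

The first two subsections bound from below the influence that two agents have in common,
\[
\eta(t):=\inf_{z,z'\in\Omega}\int\min\{a_t(z,\cdot),a_t(z',\cdot)\}\,df_0,
\]
and turn such bounds into flocking. We call $\eta$ the \emph{overlap}; it is Dobrushin's coefficient of $A_t$. The third subsection works in the opposite direction.

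\subsection{Overlap and the decay of diameters}
The two statements here are known in substance \cite{MT14,HL,HW}. We prove them in the form needed below.

\begin{lemma}\label{lem:osc}
Let $U$ and $G$ be bounded on each $[0,T]\times\Omega$, and let $\dot U=\alpha(A_tU-U+G)$. Assume that $\eta\ge\eta_*$ and $\osc G\le\gamma$, where $\eta_*(t)$ and $\gamma(t)$ are continuous. Then $\delta:=\osc U$ is locally Lipschitz and
\[
\dot\delta\le-\alpha\eta_*\delta+\alpha\gamma\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Subtract from $a_t(z,\cdot)$ and $a_t(z',\cdot)$ their minimum. The remainders are non-negative and have the same mass $\sigma\le1-\eta_*$. Hence $A_tU(z)-A_tU(z')$ equals $\sigma$ times a difference of two averages of $U$, and so $\osc A_tU\le(1-\eta_*)\delta$. Integrating the equation for $e^{\alpha t}(U-U')$ and taking the supremum over labels, we get
\[
e^{\alpha t_2}\delta(t_2)-e^{\alpha t_1}\delta(t_1)\le\alpha\int_{t_1}^{t_2}e^{\alpha t}\big((1-\eta_*)\delta+\gamma\big)\,dt,\qquad t_1<t_2.
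\]
Since $\dot U$ is bounded on each $[0,T]\times\Omega$, the function $\delta$ is locally Lipschitz. Now divide by $t_2-t_1$ and let $t_2\downarrow t_1$.
\end{proof}

\begin{lemma}\label{lem:HL}
Assume that $\eta(t)\ge g(L(t))$ for all $t$, where $g$ is continuous, positive and non-increasing, and that $d_V(0)<\alpha\int_0^\infty g$. Define $L_*$ and $\lambda$ by
\[
\alpha\int_0^{L_*}g(r)\,dr=d_V(0),\qquad \lambda=\alpha g(L_*).
\]
Then there is $\bv_\infty\in\R^d$ such that
\begin{equation}\label{eq:flock}
L(t)\le L_*,\qquad d_V(t)\le d_V(0)e^{-\lambda t},\qquad \sup_\Omega|V(t)-\bv_\infty|\le\frac{\alpha}{\lambda}\,d_V(0)e^{-\lambda t}.
\end{equation}
In particular, the solution converges to a flock.
\end{lemma}

\begin{proof}
Lemma \ref{lem:osc} with $G=0$ gives $\dot d_V\le-\alpha g(L)d_V$. Since $\dot L=d_V$, the quantity $d_V+\alpha\int_0^Lg$ does not increase. Hence $L\le L_*$, and then $\dot d_V\le-\lambda d_V$. Finally $|\dot V|\le\alpha d_V$, so each velocity converges at the stated rate. All the limits agree because $d_V\to0$.
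\end{proof}

\subsection{The overlap of relative influences}
The usual bound $\eta\ge\phi(d_X)$ takes the numerator in \eqref{eq:A} at its smallest and the denominator at its largest. The two cannot happen together. The next lemma, a case of the Birkhoff-Hopf inequality \cite{Bir,Hop}, accounts for this.

\begin{lemma}\label{lem:hopf}
Let $w_1,w_2:\Omega\to[\theta,1]$ be Borel functions, where $\theta>0$, and let $p_k=w_k/\int w_k\,df_0$. Then
\[
\int\min\{p_1,p_2\}\,df_0\ge\frac{2\theta}{1+\theta}.
\]
\end{lemma}

\begin{proof}
Let $E=\{p_1>p_2\}$, so that $1-\int\min\{p_1,p_2\}\,df_0=\int_E(p_1-p_2)\,df_0$. This vanishes if $f_0(E)$ is $0$ or $1$. Otherwise, put $\sigma=f_0(E)/f_0(\Omega\setminus E)$. Then
\[
\int_E(p_1-p_2)\,df_0\le\frac{\sigma}{\sigma+\theta}-\frac{\theta\sigma}{\theta\sigma+1}
=\frac{1-\theta^2}{1+\theta^2+\theta(\sigma+\sigma^{-1})}\le\frac{1-\theta}{1+\theta}.\qedhere
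\]
\end{proof}

We turn to a bound which does not involve $d_X$. It uses the doubling property \eqref{eq:doubling} through its consequence
\begin{equation}\label{eq:sub}
\phi(r+r')\ge\kappa\min\{\phi(r),\phi(r')\}\ge\kappa\,\phi(r)\phi(r').
\end{equation}
Note that by \eqref{eq:sub}, the choice of origin in \eqref{eq:dom} affects only the value of $M$.

\begin{lemma}\label{lem:dom}
Assume \eqref{eq:doubling}. Let $\xi:\Omega\to\R^d$ and $w:\Omega\to[1,\infty)$ be Borel functions such that
\[
\int w\,df_0\le M,\qquad \int\phi(|\by-\xi|)\,w\,df_0\le M\phi(|\by|)\quad\text{for all }\by\in\R^d.
\]
Let $0<m\le\int\phi(|\xi|)\,df_0$ and $c=\kappa^3m/M$. If $\osc(X(t)-\xi)\le L$, then
\[
\eta(t)\ge c\,\phi(L)\qquad\text{and}\qquad A_tw\le\frac1{c\,\phi(L)}.
\]
\end{lemma}

\begin{proof}
Fix $z$ and put $b=\min\{\phi(|\xi(z)|),\phi(L)\}$. Since $|X-X'|\le(|\xi|+L)+|\xi'|$, two applications of \eqref{eq:sub} give
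\begin{equation}\label{eq:lower}
\phi(|X-X'|)\ge\kappa^2\,b\,\phi(|\xi'|).
\end{equation}
Since $|\xi-\xi'|\le|X-X'|+L$, we also have $\phi(|X-X'|)\le\phi(|\xi-\xi'|)/(\kappa\phi(L))$. Using either this bound or $\phi\le1$, we find
\begin{equation}\label{eq:upper}
\int\phi(|X-X'|)\,w'\,df_0(z')\le\min\Big\{\frac{M\phi(|\xi|)}{\kappa\phi(L)},\,M\Big\}\le\frac{Mb}{\kappa\phi(L)}.
\end{equation}
As $w\ge1$, the right side also bounds the denominator in \eqref{eq:A}. The factor $b$ cancels in the quotient, and
\[
a_t(z,z')\ge\frac{\kappa^3}{M}\,\phi(L)\,\phi(|\xi'|).
\]
This lower bound does not depend on $z$, and its integral is at least $c\phi(L)$. This proves the first claim. For the second, divide \eqref{eq:upper} by the integral of \eqref{eq:lower}.
\end{proof}

\subsection{Shielded regions}
Suppose that the influence felt at a point $\by$ is much larger than $\phi(R)$. Then most of it comes from the ball of radius $R$ about $\by$. This alone does not isolate the agents near $\by$, since a signal could reach them through intermediaries in the ball. We show that such a signal needs \emph{many} steps, whatever the density looks like.

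\begin{lemma}\label{lem:balls}
Assume \eqref{eq:doubling}, and let $n>1/\kappa$ be an integer. Suppose that
\begin{equation}\label{eq:heavy}
\phi*\rho_0(\by)\ge n^n\phi(R)
\end{equation}
for some $\by\in\R^d$ and $R>0$. Then there are closed balls $B_1\subset\dots\subset B_n$, centered at $\by$ and of radius at most $R$, such that $\rho_0(B_1)>0$ and
\begin{equation}\label{eq:leak}
\int_{\R^d\setminus B_{j+1}}\phi(|\bx-\bx'|)\,d\rho_0(\bx')\le\frac{\phi*\rho_0(\bx)}{\kappa^2n}\qquad\text{for all }\bx\in B_j,\ \ 1\le j<n.
\end{equation}
\end{lemma}

\begin{proof}
Consider the truncated influence
\[
I(r):=\int\phi\big(\max\{r,|\bx'-\by|\}\big)\,d\rho_0(\bx').
\]
It is continuous and non-increasing, with $I(0)=\phi*\rho_0(\by)$ and $I(R)\le\phi(R)\le n^{-n}I(0)$. So there are radii $0<r_1<\dots<r_n\le R$ such that
\[
I(r_j)=n^{-j}I(0).
\]
Let $B_j$ be the closed ball of radius $r_j$ about $\by$. Since $I(r_1)<I(0)$, we have $\rho_0(B_1)>0$. By \eqref{eq:doubling}, $I(2r_j)\ge\kappa I(r_j)>I(r_{j+1})$, and therefore $r_{j+1}>2r_j$.

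Let $\bx\in B_j$. Every $\bx'$ satisfies $|\bx-\bx'|\le2\max\{r_j,|\bx'-\by|\}$, which gives
\[
\phi*\rho_0(\bx)\ge\kappa I(r_j).
\]
If $\bx'\notin B_{j+1}$, then $|\bx-\bx'|\ge|\bx'-\by|/2$, and so $\phi(|\bx-\bx'|)\le\phi(|\bx'-\by|)/\kappa$. Thus the left side of \eqref{eq:leak} is at most $I(r_{j+1})/\kappa=I(r_j)/(\kappa n)$. The two bounds together give \eqref{eq:leak}.
\end{proof}

\begin{proposition}\label{prop:shield}
In the setting of lemma \ref{lem:balls}, assume that $|\bv|\le\varepsilon$ on $\Omega$, and that all agents with $|\bx-\by|\le R$ have the same initial velocity $\bw$. Then for every $T>0$ and every label with $\bx\in B_1$,
\[
|V(T,z)-\bw|\le2\varepsilon\,\omega_n,\qquad
\omega_n:=\frac{e^{\alpha T}}{\kappa^4\phi^2(2\varepsilon T)\,n}+\frac{(\alpha T)^{n-1}}{(n-1)!}.
\]
\end{proposition}

\begin{remark}
For fixed $T$ and $\varepsilon$, we have $\omega_n\to0$ as $n\to\infty$, independently of $\rho_0$, $\by$ and $R$.
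\end{remark}

\begin{proof}
We have $|V|\le\varepsilon$, hence $\Delta(t)\le2\varepsilon T$ on $[0,T]$. Put $q=\kappa\phi(2\varepsilon T)$. By \eqref{eq:sub}, the ratio $\phi(|X-X'|)/\phi(|\bx-\bx'|)$ stays in $[q,1/q]$, so that
\[
a_t(z,z')\le\frac1{q^2}\,\frac{\phi(|\bx-\bx'|)}{\phi*\rho_0(\bx)},\qquad 0\le t\le T.
\]
By \eqref{eq:leak}, an agent starting in $B_j$ gives a total weight of at most $\beta:=1/(q^2\kappa^2n)$ to the agents starting outside $B_{j+1}$. Let
\[
h_j(t):=\sup\{|V(t,z)-\bw|\,:\,z\in\Omega,\ \bx\in B_j\}.
\]
These functions are continuous, vanish at $t=0$, and do not exceed $2\varepsilon$. From \eqref{eq:duhamel},
\[
h_j(t)\le\alpha\int_0^te^{-\alpha(t-t')}\big(h_{j+1}(t')+2\varepsilon\beta\big)\,dt'
\le2\varepsilon\beta+\alpha\int_0^th_{j+1}(t')\,dt',\qquad 1\le j<n.
\]
Starting from $h_n\le2\varepsilon$ and iterating $n-1$ times, we arrive at
\[
h_1(T)\le2\varepsilon\beta\sum_{k=0}^{n-2}\frac{(\alpha T)^k}{k!}+2\varepsilon\frac{(\alpha T)^{n-1}}{(n-1)!}\le2\varepsilon\,\omega_n.\qedhere
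\]
\end{proof}

\section{Flocking of bounded crowds}\label{sec:bounded}

In this section we identify the pairs of initial diameters which force flocking. The doubling property is not needed.

\begin{theorem}\label{thm:threshold}
Let $\psi=2\phi/(1+\phi)$.

\emph{(i)} If $d_X(0)<\infty$ and \eqref{eq:threshold} holds, then the solution of \eqref{eqs:lag} converges to a flock. More precisely,
\begin{equation}\label{eq:sharp}
d_X(t)\le d_*,\qquad d_V(t)\le d_V(0)e^{-\alpha\psi(d_*)t},\qquad\text{where}\quad\alpha\int_{d_X(0)}^{d_*}\psi(r)\,dr=d_V(0).
\end{equation}

\emph{(ii)} For every even $N$, every $r_0\ge0$ and every $w_0>0$, there is a solution of \eqref{eq:MT} with $d_X(0)=r_0$ and $d_V(0)=w_0$ which has the following properties. If \eqref{eq:threshold} fails, then $d_X(t)\to\infty$. If it holds, then $d_X(t)\to d_*$ and $t^{-1}\log d_V(t)\to-\alpha\psi(d_*)$.
\end{theorem}

\begin{proof}
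(i) By \eqref{eq:L}, all the values $\phi(|X-X'|)$ lie in $[\theta,1]$, where $\theta=\phi(d_X(0)+L(t))$. Lemma \ref{lem:hopf} gives $\eta(t)\ge\psi(d_X(0)+L(t))$. Apply lemma \ref{lem:HL} with $g=\psi(d_X(0)+\cdot)$.

(ii) Fix a unit vector $\be$. Start $N/2$ agents at $\frac12(r_0\be,w_0\be)$ and the others at $-\frac12(r_0\be,w_0\be)$. Each group moves as a single agent. Their distance $r$ and relative speed $w$ satisfy
\[
\dot r=w,\qquad \dot w=-\frac{2\alpha\phi(r)}{1+\phi(r)}\,w=-\alpha\psi(r)w.
\]
Thus $w>0$, $r$ increases, and $w=w_0-\alpha\int_{r_0}^r\psi$. If $r$ has a finite limit, then $w\to0$, and so this limit solves the equation for $d_*$ in \eqref{eq:sharp}. That is impossible when \eqref{eq:threshold} fails. When it holds, $r\to d_*$ by (i), and $\dot w/w\to-\alpha\psi(d_*)$.
\end{proof}

\begin{remark}
For $\phi(r)=(1+r)^{-2}$, $\alpha=1$ and $d_X(0)=0$, the bound on $d_V(0)$ is $1/3$ in \cite{MT11}, it is $1$ in \cite{MT14,TT}, and its exact value is $\pi/2$. Two equal groups show in the same way that $\psi=\phi$ cannot be improved for the C-S model with weights $\phi/N$. So the normalization raises the threshold, by a factor which tends to $2$ for widely spread crowds when $\phi$ is integrable. A quotient similar to \eqref{eq:psi} occurs in Cotil's sufficient condition for hierarchical networks \cite{Cot}.
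\end{remark}

\section{Flocking of unbounded crowds}\label{sec:unbounded}

\subsection{A criterion free of the diameter}
We begin with a quantitative statement, which allows integrable $\phi$ as well.

\begin{theorem}\label{thm:suff}
Assume \eqref{eq:doubling} and \eqref{eq:dom}, and put $c=\kappa^3\,\phi*\rho_0(0)/M$. If
\begin{equation}\label{eq:free}
d_V(0)<\alpha c\int_0^\infty\phi(r)\,dr,
\end{equation}
then the solution of \eqref{eqs:lag} converges to a flock. The bounds \eqref{eq:flock} hold with $\alpha c\int_0^{L_*}\phi=d_V(0)$ and $\lambda=\alpha c\,\phi(L_*)$.
\end{theorem}

\begin{proof}
We have $\osc(X(t)-\bx)=\Delta(t)\le L(t)$. Lemma \ref{lem:dom} with $\xi=\bx$ and $w=1$ gives $\eta(t)\ge c\phi(L(t))$. Apply lemma \ref{lem:HL} with $g=c\phi$.
\end{proof}

\subsection{A necessary and sufficient condition}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy \eqref{eq:fat} and \eqref{eq:doubling}, and let $\rho_0$ be a probability measure on $\R^d$. The following are equivalent.
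\begin{enumerate}
\item[(a)] Condition \eqref{eq:dom} holds for some $M$.
\item[(b)] For every $f_0$ with spatial marginal $\rho_0$ and bounded velocities, the solution of \eqref{eqs:lag} converges to a flock, and $V(t)$ converges to a constant uniformly and exponentially fast.
\item[(c)] For every such $f_0$, we have $d_V(t)\to0$.
\end{enumerate}
If \emph{(a)} fails, then for every $\varepsilon>0$ there is a smooth field $\bu_0$ with $|\bu_0|\le\varepsilon$, such that the solution with $f_0=\rho_0(\bx)\delta_{\bu_0(\bx)}(\bv)$ satisfies
\[
d_V(t)=2\varepsilon\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
Under \eqref{eq:fat}, condition \eqref{eq:free} always holds, so (a) implies (b) by theorem \ref{thm:suff}. Clearly (b) implies (c). It remains to prove the last assertion, which shows that (c) implies (a).

If (a) fails, the ratio $\phi*\rho_0(\by)/\phi(|\by|)$ is unbounded. It is bounded on bounded sets, since $\phi*\rho_0\le1$. For the integers $n>1/\kappa$ we can therefore choose points $\by_n$ such that
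\[
|\by_n|\ge1,\qquad |\by_{n+1}|\ge3|\by_n|,\qquad \phi*\rho_0(\by_n)\ge\kappa^{-2}n^n\phi(|\by_n|).
\]
By \eqref{eq:doubling}, condition \eqref{eq:heavy} holds at $\by_n$ with $R=|\by_n|/4$. Let $\chi$ be smooth and supported in $\{|\bx|<1/2\}$, with $0\le\chi\le1$ and $\chi=1$ on $\{|\bx|\le1/4\}$. Fix a unit vector $\be$ and set
\[
\bu_0(\bx)=\varepsilon\be\sum_n(-1)^n\chi\Big(\frac{\bx-\by_n}{|\by_n|}\Big).
\]
The terms have disjoint supports which go to infinity, so $\bu_0$ is smooth and $|\bu_0|\le\varepsilon$. In particular $d_V\le2\varepsilon$.

Fix $T>0$. By proposition \ref{prop:shield}, for each $n$ there is a set of agents of positive mass whose velocities at time $T$ are within $2\varepsilon\omega_n$ of $(-1)^n\varepsilon\be$. Comparing two consecutive indices, we get
\[
d_V(T)\ge2\varepsilon(1-\omega_n-\omega_{n+1}).
\]
Letting $n\to\infty$ gives $d_V(T)=2\varepsilon$. By continuity, this also holds at $T=0$.
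\end{proof}

\begin{remark}
The last assertion does not use \eqref{eq:fat}. The equivalence does need it: if $\phi$ is integrable, the two groups of theorem \ref{thm:threshold} satisfy \eqref{eq:dom} and need not flock.
\end{remark}

\subsection{Admissible densities}
Condition \eqref{eq:dom} holds if the far field is light, or if it is evenly spread.

\begin{proposition}\label{prop:examples}
Assume \eqref{eq:doubling}.

\emph{(i)} If $\rho_0\{|\bx|>r\}\le C\phi(r)$ for all $r\ge0$, then \eqref{eq:dom} holds with $M=(1+C)/\kappa$. This is the case if $\int\phi(|\bx|)^{-1}d\rho_0\le C$.

\emph{(ii)} Let $\phi(r)=(1+r)^{-s}$ with $0<s<d$. If $\rho_0$ has a density with $\rho_0(\bx)\le C|\bx|^{-d}$, then \eqref{eq:dom} holds. This is the case for every radially non-increasing density.

\emph{(iii)} Let $\phi(r)=(1+r)^{-s}$ and $0<p<s$. There is a smooth bounded density with a finite moment of order $p$ for which \eqref{eq:dom} fails.
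\end{proposition}

\begin{proof}
The region $|\bx-\by|\ge|\by|/2$ contributes at most $\phi(|\by|/2)\le\phi(|\by|)/\kappa$ to $\phi*\rho_0(\by)$. In the remaining region we have $|\bx|>|\by|/2$.

In case (i), the remaining region has mass at most $C\phi(|\by|/2)\le C\phi(|\by|)/\kappa$. The second statement is Markov's inequality.

In case (ii), it contributes at most
\[
C2^d|\by|^{-d}\int_{|\bx|<|\by|/2}|\bx|^{-s}\,d\bx=C'|\by|^{-s}.
\]
This suffices for $|\by|\ge1$, and $\phi*\rho_0\le1$ suffices for $|\by|\le1$. For a radially non-increasing density, $\rho_0(\bx)$ times the volume of the ball of radius $|\bx|$ is at most one.

For (iii), take $p<q<s$, and add up copies of a smooth bump of radius one, centered at $2^n\be$ and with masses proportional to $2^{-nq}$. The moment of order $p$ is finite, while $\phi*\rho_0(2^n\be)/\phi(2^n)\gtrsim2^{n(s-q)}$.
\end{proof}

\begin{remark}
Let $\phi(r)=(1+r)^{-s}$ with $0<s\le1$. Then Cauchy densities flock, by (i). If $s<d$, so does the density proportional to $(1+|\bx|)^{-d}\log^{-2}(2+|\bx|)$, which has no finite moment of positive order. Neither is covered by \cite{HW}. Theorem \ref{thm:main} also admits influence functions such as $\phi(r)=1/\big((1+r)\log(e+r)\big)$, which lie outside the class of \cite{HW}.
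\end{remark}

\subsection{The particle model revisited}
Every finite crowd satisfies \eqref{eq:dom} for some $M$. The size of $M$ decides whether alignment is uniform in the number of agents.

\begin{theorem}\label{thm:uniformN}
Let $\phi$ satisfy \eqref{eq:fat} and \eqref{eq:doubling}. Consider a family of initial positions for \eqref{eq:MT}, whose empirical densities $\rho^N$ satisfy $\phi*\rho^N(0)\ge m_0>0$. Let $\mathcal D(t)$ be the supremum of $d_V(t)$ over the family and over all initial velocities with $d_V(0)\le1$. If \eqref{eq:dom} holds for all $\rho^N$ with a common $M$, then $\mathcal D(t)\le e^{-\lambda t}$ for some $\lambda>0$. Otherwise, $\mathcal D(t)=1$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The first claim follows from theorem \ref{thm:suff}, in which $c\ge\kappa^3m_0/M$. If there is no common $M$, then for each integer $n>1/\kappa$ we can find $N$ and $\by$ with $\phi*\rho^N(\by)\ge\kappa^{-2}m_0^{-1}n^n\phi(|\by|)$. With $R=|\by|/4$, this gives
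\[
n^n\phi(R)\le m_0\,\phi*\rho^N(\by)\le\min\{\phi*\rho^N(\by),\,\phi*\rho^N(0)\}.
\]
So $R>0$, and \eqref{eq:heavy} holds both at $\by$ and at the origin. The closed balls of radius $R$ about these points are disjoint. Give velocity $\be/2$ to the agents in the first, $-\be/2$ to those in the second, and $0$ to the rest. Proposition \ref{prop:shield} with $\varepsilon=1/2$ yields $\mathcal D(T)\ge1-2\omega_n$. Let $n\to\infty$, and note that $\mathcal D\le1$ because $d_V$ does not increase.
\end{proof}

The configurations \eqref{eq:stragglers} satisfy proposition \ref{prop:examples}(i) with $C=2^s$, and we may take $m_0=\frac12\phi(2^{1/s})$. For $s\le1$, they therefore align at a rate independent of $N$. For $s>1$, theorem \ref{thm:suff} gives the same conclusion whenever $d_V(0)$ is below a threshold independent of $N$.

\section{Mesoscopic and hydrodynamic descriptions}\label{sec:meso}

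\subsection{Kinetic flocking with unbounded velocities}
The push-forward $f(t)$ of $f_0$ by $(X,V)(t)$ is a weak solution of the kinetic equation of \cite[section 5]{MT11},
\[
\partial_tf+\bv\cdot\nabla_\bx f+\alpha\nabla_\bv\cdot\big((\overline\bv-\bv)f\big)=0,\qquad
\overline\bv(t,\bx)=\frac{\int\phi(|\bx-\bx'|)\bv'\,df(t)}{\int\phi(|\bx-\bx'|)\,df(t)}.
\]
At this level it is natural to allow unbounded velocities, such as Maxwellians. We follow Ha and Wang \cite{HW} in splitting off the damped initial velocity,
\[
V=e^{-\alpha t}\bv+U,\qquad X=\bx+\tau(t)\bv+\int_0^tU(t')\,dt',\qquad\tau(t)=\frac{1-e^{-\alpha t}}{\alpha}.
\]
Then \eqref{eq:lag} becomes
\begin{equation}\label{eq:U}
\dot U=\alpha\big(A_tU-U+e^{-\alpha t}A_t\bv\big),\qquad U(0)=0,
\end{equation}
and a solution is now required to have $U$ bounded on each $[0,T]\times\Omega$. The counterpart of \eqref{eq:dom} is that, for all $\by\in\R^d$ and $0\le\tau\le1/\alpha$,
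\begin{equation}\label{eq:domv}
\int(1+|\bv|)\,df_0\le M,\qquad\int(1+|\bv|)\,\phi(|\by-\bx-\tau\bv|)\,df_0\le M\phi(|\by|).
\end{equation}

\begin{theorem}\label{thm:kinetic}
Assume \eqref{eq:doubling}, \eqref{eq:domv}, and $\phi(r)\ge c_0/(1+r)$ for some $c_0>0$. Then \eqref{eqs:lag} has a unique global solution. There are $\bv_\infty\in\R^d$ and $C,\lambda>0$ such that, for all $t\ge0$ and $z\in\Omega$,
\begin{equation}\label{eq:kinetic}
|V(t,z)-\bv_\infty-e^{-\alpha t}\bv|\le Ce^{-\lambda t},\qquad |X(t,z)-\bv_\infty t-\bx-\tau(t)\bv|\le C.
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=\osc U$, and in this proof let $L(t)=\int_0^t\delta$. We apply lemma \ref{lem:dom} with
\[
\xi=\bx+\tau(t)\bv,\qquad w=1+|\bv|,\qquad m=\int\phi(|\bx|+|\bv|/\alpha)\,df_0.
\]
It gives $\eta\ge c\phi(L)$ and $A_t|\bv|\le1/(c\phi(L))$, with $c$ independent of $t$. The second bound holds for any bounded trial function $U$. Together with the Lipschitz estimate for $a_t$ in section \ref{sec:model}, it makes the integral form of \eqref{eq:U} a contraction in the supremum norm on short time intervals. This gives a unique local solution. The estimates below hold on its interval of existence and keep $U$ bounded there, so the solution is global.

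By lemma \ref{lem:osc},
\begin{equation}\label{eq:forced}
\dot\delta\le-\alpha c\,\phi(L)\,\delta+\frac{2\alpha e^{-\alpha t}}{c\,\phi(L)}.
\end{equation}
We integrate, using $\delta(0)=0$ and $1/\phi(L)\le(1+L)/c_0$. With $C_1=2\alpha/(cc_0)$, we obtain
\[
\delta(t)+\alpha c\int_0^{L(t)}\phi(r)\,dr\le E(t):=C_1\int_0^te^{-\alpha t'}\big(1+L(t')\big)\,dt'.
\]
Since $E$ is increasing, $L(t)\le tE(t)$, and hence $\dot E\le C_1e^{-\alpha t}(1+tE)$. By Gronwall's inequality, $E$ is bounded. Since $\phi$ is not integrable, $L$ is then bounded by some $L_*$.

Put $\lambda=\alpha c\phi(L_*)/2$, which is at most $\alpha/2$ because $\eta\le1$. Now \eqref{eq:forced} gives $\delta\le C_2e^{-\lambda t}$, and \eqref{eq:U} gives $|\dot U|\le C_3e^{-\lambda t}$. So $U$ converges uniformly at the rate $\lambda$, and its limit $\bv_\infty$ is constant because $\delta\to0$. This is the first bound in \eqref{eq:kinetic}, and the second follows by integration.
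\end{proof}

\begin{remark}
By \eqref{eq:sub}, we have $\phi(|\by-\xi|)\le\phi(|\by|)/(\kappa\phi(|\xi|))$. So \eqref{eq:domv} holds whenever
\[
\int\frac{1+|\bv|}{\phi(|\bx|+|\bv|/\alpha)}\,df_0<\infty,
\]
and in particular for all data with finite second moments. The moment estimates for flocking in \cite{HW} follow by integrating \eqref{eq:kinetic}. The same inequality shows that \eqref{eq:domv} holds if $f_0\le\rho(\bx)g(\bv)$, where $\rho$ is a probability density satisfying \eqref{eq:dom} and $\int(1+|\bv|)^2g\,d\bv<\infty$. No spatial moment is then required.
\end{remark}

\subsection{Hydrodynamic flocking}
The macroscopic system of \cite[section 6]{MT11} reads
\begin{equation}\label{eq:hydro}
\partial_t\rho+\nabla_\bx\cdot(\rho\bu)=0,\qquad
\partial_t\bu+(\bu\cdot\nabla_\bx)\bu=\alpha\Big(\frac{\phi*(\rho\bu)}{\phi*\rho}-\bu\Big).
\end{equation}
As in that paper, we take the existence of a smooth solution as a hypothesis.

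\begin{corollary}
Let $(\rho,\bu)$ be a global smooth solution of \eqref{eq:hydro} with unit mass, and with $\bu$ bounded on finite time intervals. Assume either \eqref{eq:threshold} with $\psi=2\phi/(1+\phi)$ and compactly supported $\rho_0$, or \eqref{eq:fat}, \eqref{eq:doubling} and \eqref{eq:dom}. Then
\[
\sup_{\bx\in\Supp\rho(t)}|\bu(t,\bx)-\bv_\infty|\le Ce^{-\lambda t}
\]
for some $\bv_\infty\in\R^d$ and $C,\lambda>0$. Moreover, $\rho(t,\cdot+\bv_\infty t)$ converges weakly to a probability measure.
\end{corollary}

\begin{proof}
The characteristics $X$ of $\bu$ and the velocities $V=\bu(t,X)$ solve \eqref{eqs:lag} with $f_0=\rho_0(\bx)\delta_{\bu_0(\bx)}(\bv)$. In both cases \eqref{eq:flock} holds, by theorem \ref{thm:threshold} or \ref{thm:suff}. It implies that $X-\bv_\infty t$ converges uniformly, and $\rho(t)$ is the push-forward of $f_0$ by $X(t)$.
\end{proof}

\section{Conclusion}

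The flocking theorem of \cite{MT11} asks for a bounded crowd and for a velocity diameter below $\alpha\int_{d_X(0)}^\infty\phi^2$. We have found the optimal form of each requirement. The velocity threshold is $\alpha\int_{d_X(0)}^\infty2\phi/(1+\phi)$. For doubling influence functions with a non-integrable tail, boundedness is replaced by $\phi*\rho_0\le M\phi$. This condition separates two behaviors: either all bounded velocities align exponentially fast, or some arbitrarily small smooth velocity field keeps its diameter forever.

Our characterization concerns alignment which is uniform over the crowd, as in definition \ref{def:flock}. When \eqref{eq:dom} fails, each fixed pair of agents might still align, at a rate depending on the pair. We do not know whether this is always so. We have also not characterized the admissible densities for influence functions which are not doubling, and the problems of compactly supported influence and limited vision raised in \cite{MT11} are not addressed here.

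\end{document}
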